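\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HF}[1]{\mathbf{H}_{#1}\mathfrak{F}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Decomposition complexity of elementary amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a lower bound for the decomposition complexity of groups that contain many commuting subgroups. It implies that every countable ordinal is the complexity of a finitely generated elementary amenable group. The iterated wreath product of $n\geq 2$ copies of $\Z$ has complexity $\omega\cdot(n-1)$, and the direct sum of these groups has complexity $\omega^2$, which answers a question of Guentner, Tessera and Yu. We also obtain obstructions to coarse embeddings into solvable and linear groups, and elementary amenable groups of arbitrarily large countable height in Kropholler's hierarchy.
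\end{abstract}

\section{Introduction}

A metric space has {\it finite decomposition complexity} if it can be reduced to uniformly bounded pieces by repeatedly cutting it into two well separated families, where the required separation is announced anew before each cut. This property was introduced by Guentner, Tessera and Yu, \cite{GTY1}, as an extension of Gromov's finite asymptotic dimension. They proved that it implies the stable Borel conjecture for closed aspherical manifolds, and that it holds for all countable linear groups and all countable elementary amenable groups, see also \cite{GTY2}.

The spaces with this property form an increasing hierarchy of classes $\D_\alpha$ indexed by the countable ordinals. By {\it the complexity} $c(X)$ of a space $X$ we always mean the least $\alpha$ with $X\in\D_\alpha$. It is a coarse invariant, and it is monotone under coarse embeddings.

Upper bounds for $c$ come from permanence properties, and many are given in \cite{GTY1}. Much less is known about lower bounds. Infinite asymptotic dimension gives $c(X)\geq\omega$, and we know of no space with finite decomposition complexity that has been shown to lie outside $\D_{\omega+1}$. Guentner, Tessera and Yu singled out a test case. Let
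$$W_1=\Z,\qquad W_{n+1}=W_n\wr \Z .$$
They observed that $\bigoplus_n W_n$ belongs to $\D_{\omega^2}$, and asked whether it belongs to $\D_\alpha$ for some $\alpha<\omega^2$, \cite[Section 2]{GTY1}.

The algebraic counterpart of this hierarchy is well understood. Chou, \cite{C}, arranged the elementary amenable groups into classes indexed by ordinals. Finitely generated groups occur at arbitrarily high countable levels, by the work of Olshanskii and Osin, \cite{OO}, and of Wesolek and Williams, \cite{WW}. These results do not bound $c$ from below, since a decomposition of a group need not be related to any of its subgroups or quotients.

Our starting point is Juschenko's proof, \cite{J}, that finitely generated branch groups are not elementary amenable. She uses the commuting rigid stabilizers to show that one step down Chou's hierarchy always leaves a whole member of a self-replicating class of groups behind, and concludes by induction on the ordinal. We apply this idea to geometric cuts. A cut need not leave a copy of a subgroup behind, but it does leave a non-zero cohomology class. A product of $N$ commuting subgroups forces cohomology to vanish in $N$ degrees, while one cut recovers at most one degree. Consequently, each layer of infinitely many commuting copies raises the lower bound by $\omega$. This is Theorem \ref{main}. Carrying a cohomological vanishing statement up a hierarchy by means of a finiteness condition is an idea of Kropholler, \cite{K}, and Mayer--Vietoris arguments for decompositions go back to \cite{GTY1}.

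The bound is sharp in our examples. We obtain, for $n\geq 2$ and $N\geq 1$,
$$c(W_n^N)=\omega\cdot(n-1)+(N-1),\qquad c\Big(\bigoplus_n W_n\Big)=\omega^2,$$
so the answer to the question above is negative (Corollary \ref{wreath}). More generally, {\it every countable ordinal is the complexity of a finitely generated elementary amenable group} (Corollary \ref{all}). Thus the hierarchy $\D_\alpha$ is strict at every countable level. It also follows that $W_n$ does not coarsely embed into a solvable group of derived length $n-1$, and that $(\Z\wr\Z)\wr\Z$ does not coarsely embed into a linear group.

The closest earlier work that we know of is the paper of Zhu and Wu, \cite{ZW}, on spaces of complexity $\omega$. To our recollection it announces the value $\omega$ for all finite powers of $\Z\wr\Z$, and the value $\omega+1$ for $(\Z\wr\Z)\wr\Z$. We agree that $c(\Z\wr\Z)=\omega$, but our values for the other groups are larger. Nothing from \cite{ZW} is used below.

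Finally, the same groups climb Kropholler's hierarchy $\HF{\alpha}$ (Corollary \ref{krop}). That hierarchy was shown to be strict at the countable levels by Januszkiewicz, Kropholler and Leary, \cite{JKL}, and torsion-free examples were given by Fournier-Facio and Sun, \cite{FS}. Our examples are elementary amenable, and solvable at the finite levels.

\section{Families of subsets and their modules}

All groups are countable and carry a proper left-invariant metric with integer values. Any two such metrics are coarsely equivalent. We write $B_r$ for the closed ball of radius $r$ around the identity, and $N_r(Y)$ for the closed $r$-neighbourhood of a set $Y$. Wreath products are restricted, so $A\wr \Z=(\bigoplus_\Z A)\rtimes\Z$.

A {\it family} in a group $G$ is a collection $\Y=(Y_i)_{i\in I}$ of subsets of $G$ indexed by a countable set. Repetitions and empty members are allowed, and $d(g,\emptyset)=\infty$. The family is {\it bounded} if its members have uniformly bounded diameters.

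Let $\Q[I]$ be the vector space with basis $(e_i)_{i\in I}$. Denote by $M(\Y)$ the space of functions $\varphi:G\to\Q[I]$ for which there is a constant $R$ such that
$$\varphi(g)\in\operatorname{span}\{e_i:\ d(g,Y_i)\leq R\}\quad\text{for all }g\in G.$$
The formula $(s\varphi)(g)=\varphi(gs)$ turns $M(\Y)$ into a left $\Q G$-module. For the family $\{G\}$ with one member, it is the module of all functions on $G$. In particular, $M(\{G\})$ contains a non-zero invariant vector. Bounded families are at the opposite extreme.

\begin{lemma}\label{free}
If $\Y$ is bounded, then $M(\Y)$ is a free $\Q G$-module.
\end{lemma}
\begin{proof}
Discard the empty members and choose points $y_i\in Y_i$. For $s\in G$, let $M_s$ consist of the functions $\varphi$ with $\varphi(g)\in\operatorname{span}\{e_i: y_i=gs\}$ for all $g$. Since $\Y$ is bounded and balls are finite, $M(\Y)=\bigoplus_{s\in G}M_s$. Moreover $tM_s=M_{ts}$. Hence $M(\Y)\cong\Q G\otimes_\Q M_1$.
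\end{proof}

We will use the following standard facts about the cohomology of groups, see \cite{Br}.
\begin{enumerate}[(A)]
\item If $K$ is normal in $H$ and $H^q(K,M)=0$ for all $q\leq n$, then $H^q(H,M)=0$ for all $q\leq n$. This follows from the Lyndon--Hochschild--Serre spectral sequence.
\item The functor $H^q(H,-)$ commutes with direct products. It commutes with direct sums if the trivial module has a resolution by finitely generated free $\Q H$-modules.
\item If $M$ is a projective $\Q[\Z^N]$-module, then $H^q(\Z^N,M)=0$ for $q<N$.
\end{enumerate}

Let $H_1,\ldots,H_N$ be finitely generated groups. Choose free groups $F_i$ of finite rank and surjections $F_i\to H_i$, taking $F_i=H_i$ when $H_i$ is infinite cyclic. We call
$$F=F_1\times\cdots\times F_N$$
a {\it cover} of $H_1\times\cdots\times H_N$, and regard modules over the latter group as $F$-modules. A product of finite graphs is a classifying space for $F$. Thus $F$ has a resolution by finitely generated free modules, even if the groups $H_i$ are not finitely presented. The next two lemmas allow us to pass from a product to its cover and back.

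\begin{lemma}\label{up}
Let $F$ be a cover of $H=H_1\times\cdots\times H_N$, and let $M$ be a $\Q H$-module with $H^*(H_i,M)=0$ for every $i$. Then $H^q(F,M)=0$ for $q<N$.
\end{lemma}
\begin{proof}
The kernel of $F\to H$ is a product $R=R_1\times\cdots\times R_N$ of free groups, and it acts trivially on $M$. By the K\"unneth and universal coefficient formulas,
$$H^q(R,M)=\bigoplus_{|J|=q}\Hom_\Q(V_J,M),\qquad V_J=\bigotimes_{i\in J}H_1(R_i,\Q),$$
as $H$-modules, where $J$ runs over subsets of $\{1,\ldots,N\}$. Suppose $q<N$ and $|J|=q$, and pick $i\notin J$. Then $H_i$ acts trivially on $V_J$, so as an $H_i$-module $\Hom_\Q(V_J,M)$ is a direct product of copies of $M$. By (B) and (A), the cohomology of $H$ with coefficients in this module vanishes in all degrees. Therefore, in the spectral sequence
$$E_2^{p,q}=H^p(H,H^q(R,M))\Longrightarrow H^{p+q}(F,M),$$
all rows with $q<N$ are zero.
\end{proof}

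\begin{lemma}\label{down}
Let $K=\bigoplus_{i\geq 1}H_i$, where the groups $H_i$ are finitely generated, and let $M$ be a $\Q K$-module. Assume that for all $m,n\geq 0$ there are $l>m$ and a cover $F$ of $H_{m+1}\times\cdots\times H_l$ such that $H^q(F,M)=0$ for $q\leq n$. Then $H^*(K,M)=0$.
\end{lemma}
\begin{proof}
Put $K_m=\bigoplus_{i>m}H_i$. We show by induction on $n$ that $H^n(K_m,M)=0$ for all $m$. Given $m$ and $n$, take $l$ and $F$ as in the assumption, and consider the extension
$$1\to R\to F\times K_l\to K_m\to 1 .$$
By (A) we have $H^n(F\times K_l,M)=0$.

The group $K_l$ centralizes $R$, and $R$ acts trivially on $M$. Hence, as a $K_l$-module, $H^q(R,M)=\Hom_\Q(H_q(R,\Q),M)$ is a direct product of copies of $M$. The induction hypothesis for $K_l$, together with (B) and (A), gives
$$E_2^{p,q}=H^p(K_m,H^q(R,M))=0\quad\text{for all }p<n\text{ and all }q.$$
So no non-zero differential arrives at $E^{n,0}$. It follows that $H^n(K_m,M)=E_2^{n,0}$ embeds into $H^n(F\times K_l,M)=0$.
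\end{proof}

\section{Decomposition complexity}

We recall the definitions from \cite[Section 2]{GTY1}. A family $\X$ of metric spaces is {\it $r$-decomposable} over a family $\Y$ if every $X\in\X$ can be written as
$$X=X_0\cup X_1,\qquad X_\epsilon=\bigcup_k X_{\epsilon,k},$$
where all $X_{\epsilon,k}$ belong to $\Y$, and $d(X_{\epsilon,k},X_{\epsilon,k'})\geq r$ for $k\neq k'$. We call $X_{\epsilon,k}$ a {\it piece} of $X$ of {\it colour} $\epsilon$.

The class $\D_0$ consists of the bounded families. For $\alpha>0$, a family belongs to $\D_\alpha$ if for every $r$ it is $r$-decomposable over a family in $\bigcup_{\beta<\alpha}\D_\beta$. These classes increase with $\alpha$. A family has finite decomposition complexity if and only if it lies in $\D_\alpha$ for some countable $\alpha$. We denote the least such $\alpha$ by $c(\X)$, and put $c(\X)=\infty$ if there is none. A single space is regarded as a family with one member.

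If the members of $\X$ coarsely embed into members of $\Y$ with common control functions, then $c(\X)\leq c(\Y)$. Indeed, preimages of a bounded family form a bounded family, and for each $r$ there is $r'$ such that an $r'$-decomposition pulls back to an $r$-decomposition. The inequality follows by induction on $c(\Y)$. In particular, $c$ does not increase when we pass to subgroups, to translates, or to subsets of the $T$-neighbourhoods of the members of a family, for a fixed $T$. Subgroups of finite index have the same complexity as the whole group.

\begin{definition}
Let $\lambda\geq1$ be an ordinal. A group $H$ is {\it $\lambda$-acyclic} if $H^*(H,M(\Y))=0$ for every group $G$ containing $H$ and every family $\Y$ in $G$ with $c(\Y)<\lambda$.
\end{definition}

By (A), a group with a $\lambda$-acyclic subnormal subgroup is $\lambda$-acyclic. The following theorem shows that commuting copies improve this property, and turns it into a lower bound for the complexity.

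\begin{theorem}\label{main}
Let $\lambda\geq 1$ be an ordinal and let $H_1,H_2,\ldots$ be finitely generated groups. Assume either that all $H_i$ are $\lambda$-acyclic, or that $\lambda=1$ and all $H_i$ are infinite cyclic. Then
\begin{enumerate}[(i)]
\item $c(H_1\times\cdots\times H_N)\geq\lambda+(N-1)$ for every $N\geq 1$;
\item the group $\bigoplus_{i\geq 1}H_i$ is $(\lambda+\omega)$-acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
The geometric input is the claim below, which says that one decomposition costs one cohomological degree. Its proof is postponed to the end.

\begin{claim}\label{claim}
Let $F$ be a finite product of free groups of finite rank, with a homomorphism to a group $G$. Let $\beta>0$ and $n\geq 0$. Assume that
$$H^n(F,M(\U))=H^{n+1}(F,M(\U))=0$$
for every family $\U$ in $G$ with $c(\U)<\beta$. Then $H^n(F,M(\Y))=0$ for every family $\Y$ in $G$ with $c(\Y)\leq\beta$.
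\end{claim}

Let $H$ be the product of any $N$ of the groups $H_i$, let $F$ be a cover of $H$, and let $G$ be a group containing $H$. For every integer $j\geq0$ and every family $\Y$ in $G$ we have
\begin{equation}\label{range}
c(\Y)<\lambda+j\quad\Longrightarrow\quad H^q(F,M(\Y))=0\ \text{ for all }q<N-j.
\end{equation}
For $j=0$ this is Lemma \ref{up} if the groups $H_i$ are $\lambda$-acyclic. If they are infinite cyclic and $\lambda=1$, it follows from Lemma \ref{free} and (C). The step from $j$ to $j+1$ is the claim with $\beta=\lambda+j$.

To obtain (i), take $G=H=H_1\times\cdots\times H_N$ and $\Y=\{G\}$. If $c(G)<\lambda+(N-1)$, then (\ref{range}) with $j=N-1$ gives $H^0(F,M(\{G\}))=0$. This is false, because the constant functions are invariant.

To obtain (ii), let $G$ contain $\bigoplus_i H_i$ and let $c(\Y)<\lambda+\omega$. Then $c(\Y)<\lambda+j$ for some integer $j$. By (\ref{range}), the module $M(\Y)$ satisfies the assumption of Lemma \ref{down}, with any $l>m+n+j$.

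\medskip
It remains to prove the claim. Fix a resolution of $\Q$ by free $\Q F$-modules of finite ranks $m_q$. For each $\Q G$-module $M$, the $q$-cochains of $F$ with values in $M$ form the space $M^{m_q}$. The coboundary $\delta$ is given by matrices over $\Q G$ that do not depend on $M$. Thus a $q$-cochain with values in $M(\Y)$, where $\Y=(Y_i)_{i\in I}$, is a function $z:G\to\Q^{m_q}\otimes\Q[I]$, and
$$(\delta z)(g)=\sum_{s\in B_L}A^{(q)}_s\,z(gs)$$
for certain rational matrices $A_s^{(q)}$. We choose one $L$ that works for both $q=n$ and $q=n+1$.

Let $z$ be an $n$-cocycle with values in $M(\Y)$. Write $z(g)=\sum_i z_i(g)\otimes e_i$, and choose $R$ such that $z_i(g)=0$ whenever $d(g,Y_i)>R$. Take $r>2(R+2L)$ and an $r$-decomposition of $\Y$ over a family of complexity less than $\beta$. By the choice of $r$,
\begin{equation}\label{one}
\parbox{0.8\textwidth}{for all $g\in G$ and $i\in I$, at most one piece of $Y_i$ of each colour lies within distance $R+2L$ of $g$.}
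\end{equation}

Let $\U=(U_u)$ be the family of all pieces. Each index $u$ records the colour of its piece and the member $Y_{i(u)}$ to which it belongs. Let $\V$ be the family of the sets
$$V_{(u,v)}=N_{R+L}(U_u)\cap N_{R+L}(U_v),$$
where $i(u)=i(v)$, the index $u$ has colour $0$, and $v$ has colour $1$. Then $c(\V)\leq c(\U)<\beta$. The assignments $e_{(u,v)}\mapsto e_v-e_u$ and $e_u\mapsto e_{i(u)}$, applied to the values of functions, define homomorphisms of $\Q G$-modules
$$M(\V)\stackrel{\partial}{\longrightarrow}M(\U)\stackrel{\varepsilon}{\longrightarrow}M(\Y),\qquad \varepsilon\partial=0 .$$

Whenever $z_i(g)\neq0$, choose a piece $u(g,i)$ of $Y_i$ within distance $R$ of $g$, and put
$$b(g)=\sum_i z_i(g)\otimes e_{u(g,i)}.$$
This is an $n$-cochain with values in $M(\U)$, and $\varepsilon b=z$. The vector $(\delta b)(g)$ involves only pieces within distance $R+L$ of $g$, and $\varepsilon\delta b=\delta z=0$. By (\ref{one}), for each $i$ the part of $(\delta b)(g)$ that involves the pieces of $Y_i$ is either zero or of the form $x\otimes(e_v-e_u)$, where $x\in\Q^{m_{n+1}}$ and $g\in V_{(u,v)}$. Replacing each such part by $x\otimes e_{(u,v)}$, we obtain an $(n+1)$-cochain $a$ with values in $M(\V)$ such that $\partial a=\delta b$.

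The vector $(\delta a)(g)$ involves only pairs $(u,v)$ for which both pieces are within distance $R+2L$ of $g$. By (\ref{one}) there is at most one such pair for each $i$, so $\partial$ is injective on the span of these pairs. Since $\partial\delta a=\delta\delta b=0$, we conclude that $\delta a=0$.

By assumption $H^{n+1}(F,M(\V))=0$, so $a=\delta a'$ for some $a'$. Then $b-\partial a'$ is an $n$-cocycle with values in $M(\U)$. It is a coboundary, because $H^n(F,M(\U))=0$. Hence $z=\varepsilon(b-\partial a')$ is a coboundary as well.
\end{proof}

For the matching upper bounds we need the following form of the fibering and union arguments of \cite{GTY1}, in which the ordinals are counted exactly.

\begin{lemma}\label{upper}
Let $h:G\to\Z^k$ be a homomorphism, where $k\geq1$. If every finitely generated subgroup of $\ker h$ has complexity less than $\lambda$, then $c(G)\leq\lambda+(k-1)$.
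\end{lemma}
\begin{proof}
For $0\leq j\leq k$ and $T\geq1$, let $\X_j(T)$ be the family of the sets
$$h^{-1}(Q_1\times\cdots\times Q_j\times\Z^{k-j}),$$
where $Q_1,\ldots,Q_j$ are intervals of length at most $T$. Fix $r$. The map $h$ is bounded on $B_r$. So, for $j<k$, cutting the coordinate $j+1$ into long intervals of alternating colours gives an $r$-decomposition of $\X_j(T)$ over $\X_{j+1}(T')$, for some $T'\geq T$.

Put $K=\ker h$, and choose a finite set $S$ with $h^{-1}([-T',T']^k)=KS$. Each member $X$ of $\X_k(T')$ lies in a translate $gKS$. Let $K_0$ be the subgroup generated by the finite set $K\cap SB_rS^{-1}$. If $x,x'\in K$ and $s,s'\in S$ satisfy $d(gxs,gx's')\leq r$, then $x^{-1}x'\in K_0$. Therefore the sets $X\cap gxK_0S$, for $xK_0\in K/K_0$, cover $X$ and are at mutual distances greater than $r$. They lie in uniformly bounded neighbourhoods of translates of $K_0$. So all these sets together form a family of complexity at most $c(K_0)<\lambda$.

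Subdividing the pieces of the last cut in this way shows that $\X_{k-1}(T)\in\D_\lambda$ for all $T$. By descending induction, $\X_j(T)\in\D_{\lambda+(k-1-j)}$ for all $j<k$ and all $T$. Finally, $\X_0(T)=\{G\}$.
\end{proof}

\begin{corollary}\label{abelian}
For every $N\geq0$ we have $c(\Z^N)=N$.
\end{corollary}
\begin{proof}
The case $N=0$ is trivial. For $N\geq1$, apply Theorem \ref{main}(i) and Lemma \ref{upper} with $\lambda=1$.
\end{proof}

\section{Applications}

\paragraph*{Iterated wreath products.}
We keep track of upper bounds by a transfinite version of the derived length. Let $\C_0$ consist of the trivial group. For $\alpha>0$, let $\C_\alpha$ be the class of groups $G$ such that, for every finitely generated subgroup $L\leq G$, the commutator subgroup $L'$ lies in $\C_\beta$ for some $\beta<\alpha$.

These classes increase with $\alpha$, and a group lies in $\C_\alpha$ if and only if all its finitely generated subgroups do. By induction, $\C_\alpha$ is closed under subgroups and finite direct products, and consists of elementary amenable groups. Solvable groups of derived length at most $d$ lie in $\C_d$.

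\begin{lemma}\label{calpha}
If $\alpha\geq1$ and $L\in\C_\alpha$ is finitely generated, then $c(L)<\omega\cdot\alpha$.
\end{lemma}
\begin{proof}
We have $L'\in\C_\beta$ for some $\beta<\alpha$. By induction on $\alpha$, the finitely generated subgroups of $L'$ have complexity less than $\lambda=\max(\omega\cdot\beta,1)$. Some subgroup of finite index in $L$ has a homomorphism to $\Z^k$, with $k\geq1$, whose kernel is $L'$. Lemma \ref{upper} gives $c(L)\leq\lambda+(k-1)<\omega\cdot\alpha$.
\end{proof}

\begin{definition}
Let $\alpha\geq1$. A group has {\it type $\alpha$} if it is finitely generated, is $(\omega\cdot\alpha)$-acyclic, and admits a homomorphism to $\Z$ whose kernel lies in $\C_\alpha$.
\end{definition}

\begin{lemma}\label{type}
The group $\Z\wr\Z$ has type $1$. If $G$ has type $\alpha$, then $G\in\C_{\alpha+1}$, the group $G\wr\Z$ has type $\alpha+1$, and
$$c(G^N)=\omega\cdot\alpha+(N-1)\quad\text{for all }N\geq1.$$
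\end{lemma}
\begin{proof}
The normal subgroup $\bigoplus_\Z\Z$ of $\Z\wr\Z$ lies in $\C_1$, and it is $\omega$-acyclic by Theorem \ref{main}(ii). Thus $\Z\wr\Z$ has type $1$.

Let $G$ have type $\alpha$. Its commutator subgroup lies in $\C_\alpha$, so $G\in\C_{\alpha+1}$. Hence the normal subgroup $\bigoplus_\Z G$ of $G\wr\Z$ lies in $\C_{\alpha+1}$. This subgroup is $(\omega\cdot\alpha+\omega)$-acyclic by Theorem \ref{main}(ii). So $G\wr\Z$ has type $\alpha+1$.

The lower bound for $c(G^N)$ is Theorem \ref{main}(i). For the upper bound, note that $G^N$ has a homomorphism to $\Z^N$ with kernel in $\C_\alpha$, and apply Lemmas \ref{calpha} and \ref{upper} with $\lambda=\omega\cdot\alpha$.
\end{proof}

\begin{corollary}\label{wreath}
For $n\geq2$ and $N\geq1$ we have $c(W_n^N)=\omega\cdot(n-1)+(N-1)$. The group $\bigoplus_nW_n$ has complexity exactly $\omega^2$.
\end{corollary}
\begin{proof}
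By Lemma \ref{type}, the group $W_n$ has type $n-1$, which gives the first statement. The direct sum contains every $W_n$, so its complexity is at least $\omega^2$. Its finitely generated subgroups are solvable, so they have complexity less than $\omega^2$ by Lemma \ref{calpha}. Lemma \ref{upper}, applied to the trivial homomorphism to $\Z$, completes the proof.
\end{proof}

\paragraph*{Groups of arbitrary countable complexity.}
To pass limit ordinals we use the embedding into unrestricted wreath products due to B.~H.~Neumann and H.~Neumann, \cite{NN}. What matters here is that the embedded groups are subnormal.

\begin{lemma}\label{limit}
Let $\alpha$ be the supremum of a sequence $1\leq\alpha_1<\alpha_2<\cdots$, and let $A_n$ be a group of type $\alpha_n$. Then there is a group of type $\alpha$ that contains every $A_n$ as a subnormal subgroup.
\end{lemma}
\begin{proof}
Put $K=\bigoplus_nA_n$. Let $E$ be the group of functions $u:\Z\to K$ that are trivial near $-\infty$ and constant near $+\infty$. Let $P=E\rtimes\Z$, with $\Z$ acting by shifts. This is a countable group. Consider the function that equals $a\in K$ on the non-negative integers and $1$ elsewhere. Its commutator with the shift is supported at one point, where it takes the value $a^{\pm1}$. Hence $P'$ contains $\bigoplus_\Z K$, which is normal in $P$.

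We check that $P\in\C_\alpha$. Let $L\leq P$ be finitely generated. All functions occurring in elements of $L$ take values in $K_0=A_1\times\cdots\times A_m$, for some $m$. By Lemma \ref{type}, $K_0\in\C_\beta$ with $\beta=\alpha_m+1<\alpha$. We have $L'\leq E$, and any finitely many elements of $E$ are constant on the parts of a common finite partition of $\Z$. So each finitely generated subgroup of $L'$ embeds into a finite power of $K_0$. Thus $L'\in\C_\beta$, as required.

Enumerate $P=\{a_0,a_1,\ldots\}$. Define $f:\Z\to P$ by $f(2^j)=a_j$ for $j\geq0$, and $f(x)=1$ for all other $x$. Let $G$ be the subgroup of the unrestricted wreath product $P^\Z\rtimes\Z$ generated by $f$ and the shift. The kernel of the projection $G\to\Z$ is generated by the functions $f_m(x)=f(x+m)$, $m\in\Z$.

Let $L=\langle f_{-m},\ldots,f_m\rangle$. For all but finitely many $x$, the interval $[x-m,x+m]$ contains at most one power of $2$, and then the projection of $L$ to the coordinate $x$ is cyclic. So $L$ embeds into the product of a finite power of $P$ and an abelian group. It follows that the kernel of $G\to\Z$ lies in $\C_\alpha$.

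If $i\neq j$, then $x=0$ is the only integer for which $x+2^i$ and $x+2^j$ are both powers of $2$. So $[f_{2^i},f_{2^j}]$ is supported at $0$, where it takes the value $[a_i,a_j]$. Therefore $G$ contains $\bigoplus_\Z P'$. Identifying $K$ and $P'$ with single coordinates of the corresponding direct sums, we obtain the chain
$$A_n\trianglelefteq K\trianglelefteq\bigoplus_\Z K\trianglelefteq P'\trianglelefteq\bigoplus_\Z P'\trianglelefteq G .$$
Thus $G$ is $(\omega\cdot\alpha_n)$-acyclic for all $n$. Since $\omega\cdot\alpha=\sup_n\omega\cdot\alpha_n$, it is $(\omega\cdot\alpha)$-acyclic.
\end{proof}

Put $G_1=\Z\wr\Z$ and $G_{\alpha+1}=G_\alpha\wr\Z$. For a countable limit ordinal $\alpha$, choose a sequence $\alpha_n$ increasing to $\alpha$, and let $G_\alpha$ be given by Lemma \ref{limit} with $A_n=G_{\alpha_n}$. Then $G_\alpha$ has type $\alpha$ for every countable $\alpha\geq1$.

\begin{corollary}\label{all}
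Every countable ordinal is the complexity of a finitely generated elementary amenable group. Consequently, no metric space with finite decomposition complexity contains coarsely embedded copies of all finitely generated elementary amenable groups.
\end{corollary}
\begin{proof}
Write the ordinal as $\omega\cdot\alpha+m$, with $m$ finite. If $\alpha=0$, take $\Z^m$ and use Corollary \ref{abelian}. If $\alpha\geq1$, take the direct power $(G_\alpha)^{m+1}$ and use Lemma \ref{type}. The second statement holds because a space with finite decomposition complexity lies in $\D_\gamma$ for some countable $\gamma$.
\end{proof}

\paragraph*{Solvable and linear groups.}
We use the theorem of \cite{GTY1} that every finitely generated subgroup of $GL_n(k)$, where $k$ is a field, lies in $\D_{\omega+m}$ for some finite $m$.

\begin{corollary}
Let $d\geq1$. The complexities of the finitely generated solvable groups of derived length at most $d$ are exactly the ordinals less than $\omega\cdot d$. The group $W_{d+1}$ does not coarsely embed into any countable solvable group of derived length at most $d$. The group $(\Z\wr\Z)\wr\Z$ does not coarsely embed into any countable linear group.
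\end{corollary}
\begin{proof}
Lemma \ref{calpha} gives the upper bound. All smaller ordinals are attained by the groups $\Z^m$ and $W_n^N$ with $2\leq n\leq d$.

A coarse embedding of a finitely generated group sends adjacent vertices of its Cayley graph to points at bounded distance. Its image therefore lies in a coset of a finitely generated subgroup. The remaining statements now follow from $c(W_{d+1})=\omega\cdot d$ and $c(W_3)=\omega\cdot2$.
\end{proof}

\paragraph*{Kropholler's hierarchy.}
Let $\HF{0}$ be the class of finite groups. For $\alpha>0$, a group lies in $\HF{\alpha}$ if it acts cellularly on a finite-dimensional contractible CW-complex, with all cell stabilizers in $\bigcup_{\beta<\alpha}\HF{\beta}$. Every countable elementary amenable group lies in one of these classes, \cite{K}. The proof of Theorem \ref{main} adapts to this hierarchy, with the cellular chain complex in place of Claim \ref{claim}.

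\begin{corollary}\label{krop}
For finite $n\geq1$, the solvable group $W_{n+1}$ does not lie in $\HF{n}$. For every countable ordinal $\alpha\geq1$, the elementary amenable group $G_{\alpha+1}$ does not lie in $\HF{\alpha}$.
\end{corollary}
\begin{proof}
Call a group $H$ {\it $\alpha$-good} if $H^*(H,\Q G\otimes_{\Q S}V)=0$ whenever $G$ contains $H$, the subgroup $S\leq G$ lies in $\HF{\beta}$ for some $\beta<\alpha$, and $V$ is a $\Q S$-module. By (A), this property passes from a subnormal subgroup to the whole group. Taking $G=S=H$ and $V=\Q$, we see that an $(\alpha+1)$-good group does not lie in $\HF{\alpha}$.

Let $H$ be finitely generated. Assume that $H$ is $\alpha$-good, or that $\alpha=1$ and $H=\Z$. We show that $\bigoplus_\Z H$ is $(\alpha+1)$-good. Let $G$ contain $\bigoplus_\Z H$, and let $S\leq G$ act on a contractible complex of dimension $d$ with stabilizers in $\bigcup_{\beta<\alpha}\HF{\beta}$. Tensor the augmented cellular chain complex with $V$ and induce to $G$. This gives an exact sequence
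$$0\to M_d\to\cdots\to M_0\to\Q G\otimes_{\Q S}V\to0,$$
where each $M_j$ is a direct sum of modules induced from cell stabilizers.

Let $F$ be a cover of the product of any $N$ of the copies of $H$. The cohomology of $F$ with coefficients in each summand of $M_j$ vanishes in degrees less than $N$. This follows from Lemma \ref{up} if $H$ is $\alpha$-good. If $H=\Z$ and $\alpha=1$, it follows from (C), since rational modules induced from finite subgroups are projective. By (B) the same vanishing holds for $M_j$. Dimension shifting gives $H^q(F,\Q G\otimes_{\Q S}V)=0$ for $q<N-d$, and Lemma \ref{down} applies.

It follows by induction that $W_{n+1}$ is $(n+1)$-good for finite $n\geq 1$, and that $G_\alpha$ is $\alpha$-good for all countable $\alpha\geq1$. At limit ordinals we use the subnormal subgroups provided by Lemma \ref{limit}.
\end{proof}

\end{document}
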